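\documentclass{article}
\usepackage[a4paper,margin=.8in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{define}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spc}[1]{\mathsf{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Free-Choice Structure and Global Convergence for Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which closed reaction networks converge to a unique equilibrium for all monotone kinetics and all delays in the release of products. With every step written as an irreversible reaction, two conditions are necessary and sufficient. The network must be free-choice, meaning that a reaction with several reactants shares none of them with another reaction, and it must have a prescribed number of conservation laws. Both conditions can be checked in polynomial time. If either fails, suitable delays produce periodic solutions, and so does the insertion of first-order intermediate steps. The convergent class goes beyond structural contractivity: it contains networks that are not non-expansive in any norm independent of the kinetics. We apply the results to kinetic proofreading, translation and signaling pathways.
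\end{abstract}

\section{Introduction}

The diagram of a biochemical network is usually known much better than its rate laws, or than the time its products take to become available. Reaction network theory therefore looks for conclusions that follow from the diagram alone. The most basic one is that all solutions with the same conserved totals approach the same equilibrium.

For mass-action kinetics there is the theory of complex balance \cite{Feinberg}, which also accommodates delays \cite{Liptak}. For arbitrary monotone kinetics, convergence has been derived from monotonicity \cite{ADS10,BM13,DB13}, from piecewise linear Lyapunov functions \cite{Maeda,BG14,AA16,AAS20}, and from contractivity \cite{AAS23}. Duvall, Al-Radhawi, Jatkar and Sontag \cite{DAJS} unified several of these classes by showing that a factorization $PND$ of the stoichiometric matrix yields weak contractivity. Duvall \cite{Duvall} gave a procedure that searches for a suitable cone or norm. These are sufficient conditions, and they work by finding one order, norm or Lyapunov function that serves all kinetics. In the opposite direction, Blokhuis, Stadler and Vassena \cite{BSV} give sufficient conditions for oscillation, some of which require a long enough sequence of intermediate steps.

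Here we close the gap between the two kinds of condition for closed networks, provided convergence is required to survive delays or unmodeled intermediate steps. The answer is a combinatorial class known in the theory of Petri nets. Its members need not be structurally contractive, and our convergence proof uses a Lyapunov function built from the kinetics.

\subsection{The class of networks}

Consider $n$ species and $m$ reactions, each labeled reversible or irreversible, with stoichiometric matrix $\Gamma$. A reversible reaction is written in one fixed direction, which determines its reactants and products. As in \cite{DAJS}, no species occurs on both sides of a reaction.

We call the network \emph{closed} if its species--reaction graph is connected and there are entrywise positive vectors $c$ and $v$ with
\[
c^t\Gamma=0,\qquad \Gamma v=0 .
\]
The first equation is conservation of mass. For irreversible reactions, the second is necessary for a positive equilibrium to exist. Let $d=n-\rank\Gamma$ be the number of independent conservation laws, and let $r_j$ be the number of distinct reactant species of reaction $j$.

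\begin{define}
A closed network is \emph{free-choice} if:
\begin{enumerate}
\item[(F1)] whenever two different reactions share a reactant, both are irreversible and neither has another reactant;
\item[(F2)] no product of a reversible reaction is a product of another reaction.
\end{enumerate}
A free-choice network is \emph{well-formed} if
\begin{equation}\label{eq:count}
d=1+\sum_{j=1}^m (r_j-1).
\end{equation}
\end{define}

If no reaction has more than two reactants, \eqref{eq:count} asks for one more conservation law than there are reactions between two different species.

Each product of an irreversible reaction may appear after its own delay. Alternatively, it may be released through its own chain of unimolecular steps, and we call the enlarged network a \emph{refinement}. A system is \emph{globally convergent} if every positive compatibility class contains exactly one equilibrium and all solutions in that class tend to it. Section~\ref{sec:background} gives the precise definitions.

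\begin{thm}\label{thm:conv}
A well-formed free-choice network is globally convergent for all admissible kinetics and all delays, and its equilibria in positive classes are positive. Without delays, its Jacobian at every positive point is Hurwitz on $\im\Gamma$.
\end{thm}

Any network can be presented with irreversible reactions only, by listing the two directions of a reversible step separately. In that presentation the condition is exact.

\begin{thm}\label{thm:iff}
For a closed network of irreversible reactions, the following are equivalent.
\begin{enumerate}
\item The network is free-choice and well-formed.
\item It is globally convergent for all admissible kinetics and all delays.
\item Every refinement, without delays, is globally convergent for all admissible kinetics.
\item No refinement, without delays, has admissible kinetics with a positive equilibrium at which the Jacobian has an eigenvalue of positive real part.
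\end{enumerate}
If these conditions fail, then some admissible kinetics and delays give a nonconstant positive periodic solution. Some refinement also has such a solution, with admissible kinetics and no delays.
\end{thm}

The equivalence of 3 and 4 says that, over all refinements of a closed network, every failure of global convergence is detected by a linearization.

We outline the proofs. In a free-choice network the reactions fall into clusters, and one scalar variable controls all the rates in a cluster. These variables obey cooperative equations whose coefficients depend on the state. Condition \eqref{eq:count} provides an increasing curve of rest points for them, and a maximum principle relative to this curve gives convergence. For the converse, we examine small oscillations of the fluxes. If (F1) fails, two reactions can draw on the same species out of phase, while delays align all the contributions that replenish it. Conservation of mass makes the loop gain exactly one when all phases agree, so this mismatch raises it above one.

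Several ingredients have precedents. Free-choice nets and the rank condition behind \eqref{eq:count} come from Petri net theory \cite{DE,TS}, and Lemmas~\ref{lem:kernel}--\ref{lem:transversal} are versions of its structural results. Convergence theorems for fluid Petri nets \cite{CGQ,ABG} fix the proportions in which a species is divided among its consumers, whereas here these proportions vary with the state. Our Lyapunov function extends the max--min functions of \cite{AA16,AAS20}, which apply when each species has a single consumer. A condition like (F2) appears in that work. The link between siphons and persistence is from \cite{ADS07}. Treating delays as free phases is a standard device in robust control \cite{CL}.

\subsection{Two examples}\label{sec:two}

The first example is kinetic proofreading \cite{McK}, with a receptor $\spc T$ that must recover after it has signaled:
\begin{equation}\label{eq:proofreading}
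\spc M+\spc T\xrightarrow{1}\spc C_0,\quad
\spc C_0\xrightarrow{2}\spc M+\spc T,\quad
\spc C_0\xrightarrow{3}\spc C_1,\quad
\spc C_1\xrightarrow{4}\spc M+\spc T,\quad
\spc C_1\xrightarrow{5}\spc M+\spc T^*,\quad
\spc T^*\xrightarrow{6}\spc T .
\end{equation}
There is one bimolecular reaction, and no other reaction consumes its reactants. There are two conservation laws, for total ligand and total receptor. Hence the network is globally convergent. It is not weakly reversible, and Proposition~\ref{prop:nonorm} shows that it has no structural contraction norm.

The second example has two substrates competing for an enzyme:
\[
\spc E+\spc S_k\to \spc C_k\to \spc E+\spc P_k,\qquad \spc P_k\to \spc S_k\qquad(k=1,2).
\]
Here (F1) fails at $\spc E$. By Theorem~\ref{thm:iff}, the network oscillates for suitable kinetics and delays.

\subsection{Paper structure}

Section~\ref{sec:background} fixes the notation. Section~\ref{sec:structure} develops the linear algebra of free-choice networks, and Section~\ref{sec:convergence} proves Theorem~\ref{thm:conv}. Section~\ref{sec:oscillation} constructs oscillations in every other closed network of irreversible reactions. Section~\ref{sec:proof} assembles Theorem~\ref{thm:iff}. Section~\ref{sec:check} explains how to test the criterion, and Section~\ref{sec:examples} treats biochemical examples.

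\section{Background and Notation}\label{sec:background}

The index $i$ always denotes a species, and $j,k,l$ denote reactions. The imaginary unit is $\ii$. We write $x\gg0$ if all entries of $x$ are positive, and $|w|$ for the vector of moduli of the entries of $w$. A square matrix is \emph{Metzler} if its off-diagonal entries are nonnegative, and \emph{Hurwitz} if its eigenvalues have negative real parts.

Reaction $j$ is $\sum_i\alpha_{ij}X_i\to\sum_i\beta_{ij}X_i$, with nonnegative coefficients, not all zero, and $\alpha_{ij}\beta_{ij}=0$. Put $A=(\alpha_{ij})$, $B=(\beta_{ij})$ and $\Gamma=B-A$. Reaction $j$ \emph{consumes} $i$ if $\alpha_{ij}>0$ and \emph{produces} $i$ if $\beta_{ij}>0$. A \emph{semiflow} is a nonzero vector $c'\ge0$ with $(c')^t\Gamma=0$. A \emph{siphon} is a nonempty set $I$ of species such that every reaction with a product in $I$ has a reactant in $I$. The support of a semiflow is a siphon.

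All networks below are closed. In particular, every reaction has a reactant and a product, and every species has a consumer and a producer.

\begin{lem}\label{lem:strong}
The directed graph with an arc $i\to j$ when $j$ consumes $i$, and an arc $j\to i$ when $j$ produces $i$, is strongly connected.
\end{lem}

\begin{proof}
Give these arcs the positive weights $c_i\alpha_{ij}v_j$ and $c_i\beta_{ij}v_j$. The incoming and outgoing weights agree at each node, so every arc lies on a directed cycle. The underlying graph is connected.
\end{proof}

\subsection{Admissible Kinetics}

We use the kinetics of \cite{DAJS}. A species is \emph{present} if its concentration is positive. The rates $R_j:\R^n_{\ge0}\to\R$ are \emph{admissible} if:
\begin{enumerate}
\item[(K1)] $R_j$ is $C^1$ and depends only on the reactants of $j$ and, if $j$ is reversible, on its products.
\item[(K2)] $R_j\le0$ if a reactant is absent. Also $R_j\ge0$ if $j$ is irreversible or a product is absent.
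\item[(K3)] For a reactant $i$ we have $\partial_iR_j\ge0$, strictly if all reactants are present. For a product $i$ of a reversible reaction we have $\partial_iR_j\le0$, strictly if all products are present.
\end{enumerate}
Comparing with the point at which one reactant concentration is halved gives a further property:
\begin{enumerate}
\item[(K4)] $R_j>0$ if all reactants are present and either $j$ is irreversible or a product is absent.
\end{enumerate}
An $m\times n$ matrix is \emph{admissible} if it has the strict sign pattern that (K1) and (K3) prescribe for $DR(x)$ at $x\gg0$.

\subsection{Delays and Refinements}

Choose a delay $\tau_{ij}\ge0$ for each product $i$ of each irreversible reaction $j$. Set all other $\tau_{ij}$ to zero, and let $\tau=\max\tau_{ij}$. The dynamics are
\begin{equation}\label{eq:main}
\dot x_i(t)=\sum_j\beta_{ij}R_j\big(x(t-\tau_{ij})\big)-\sum_j\alpha_{ij}R_j\big(x(t)\big).
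\end{equation}
For $\tau=0$ this is $\dot x=\Gamma R(x)$. A state is a continuous function $\varphi:[-\tau,0]\to\R^n_{\ge0}$, and the state at time $t$ is $x_t(s)=x(t+s)$. The equilibria are the constant states with $\Gamma R(x)=0$.

The amount of species $i$, including material in transit, is
\[
Y_i(\varphi)=\varphi_i(0)+\sum_j\beta_{ij}\int_{-\tau_{ij}}^0R_j(\varphi(s))\,ds\ \ge\ \varphi_i(0).
\]
Along solutions $\frac{d}{dt}Y(x_t)=\Gamma R(x(t))$. A \emph{compatibility class} consists of the states with $Y(\varphi)$ in a given coset of $\im\Gamma$. It is \emph{positive} if that coset contains a vector $\gg0$.

By (K2), every term on the right of \eqref{eq:main}, taken with its sign, is nonnegative when $x_i(t)=0$. Solutions therefore stay nonnegative. They are bounded, since $c^tx(t)\le c^tY(x_0)$, and so they exist for all $t\ge0$. Each has a nonempty compact omega-limit set in its own class, and this set is a union of solutions defined on all of $\R$ (see \cite{Smith} for these facts). Since the rates are Lipschitz on bounded sets, each solution also satisfies $\dot x_i\ge-Cx_i$ for some $C$. Thus a species that is present at a time $t\ge0$ remains present.

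\begin{define}
Let $X_i$ be a product of an irreversible reaction $j$. An \emph{elementary refinement} replaces $X_i$ among the products of $j$ by a new species $Z$, with the same coefficient, and adds the irreversible reaction $Z\to X_i$. A \emph{refinement} is the result of finitely many, possibly zero, elementary refinements.
\end{define}

\begin{lem}\label{lem:refine}
Every refinement of a well-formed free-choice network is a well-formed free-choice network.
\end{lem}

\begin{proof}
In an elementary refinement, each conservation law extends uniquely, by giving $Z$ the weight of $X_i$. Thus $d$ is unchanged and $c$ extends to a positive vector. The vector $v$ extends by giving the new reaction the flux $\beta_{ij}v_j$. The new reaction has one reactant, which it shares with no other reaction, so (F1) and \eqref{eq:count} persist. By (F2), $X_i$ is not a product of a reversible reaction, so (F2) persists too.
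\end{proof}

\section{The Structure of Free-Choice Networks}\label{sec:structure}

Throughout this section the network is free-choice. By (F1), sharing a reactant is an equivalence relation on reactions. Its classes are the \emph{clusters}, numbered $1,\dots,K$. A cluster is either a single reaction, or a \emph{branching} cluster of two or more irreversible reactions with the same sole reactant.

Let $P_\kappa$ be the set of reactants of cluster $\kappa$. These sets partition the species, and each reaction of $\kappa$ consumes all of $P_\kappa$. We write $\kappa(j)$ for the cluster containing reaction $j$, and $\kappa(i)$ for the cluster consuming species $i$. Counting species gives $n=K+\sum_j(r_j-1)$, so \eqref{eq:count} is equivalent to
\[
\rank\Gamma=K-1 .
\]
Write $\kappa\to\kappa'$ if a reaction of $\kappa$ produces a species of $P_{\kappa'}$. This directed graph has no loops, and it is strongly connected by Lemma~\ref{lem:strong}.

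For $\ell\in\R^m$ with $\ell\gg0$, let $L(\ell)$ be the $m\times K$ matrix whose $j$th row has the single nonzero entry $\ell_j$, in column $\kappa(j)$. Put $H(\ell)=\Gamma L(\ell)$. Then $H_{i\kappa(i)}<0$. For $\kappa\ne\kappa(i)$ we have $H_{i\kappa}\ge0$, with strict inequality exactly when a reaction of $\kappa$ produces $i$.

\begin{lem}\label{lem:kernel}
Every free-choice network has $\rank\Gamma\ge K-1$. If it is well-formed, then for each $\ell\gg0$ we have $\im H(\ell)=\im\Gamma$, and $\ker H(\ell)$ is spanned by a vector $\eta(\ell)\gg0$. With the normalization $\eta_1=1$, this vector depends continuously on $\ell$.
\end{lem}

\begin{proof}
Let $Hy=0$, where $y$ has a positive entry, and let $y^+$ be the entrywise positive part. If $y_{\kappa(i)}>0$, then $(Hy^+)_i\ge(Hy)_i=0$. If $y_{\kappa(i)}\le0$, then $(Hy^+)_i$ is a sum of nonnegative terms. So $Hy^+\ge0$, and $c^tH=0$ forces $Hy^+=0$. The second case now shows that $y_\kappa>0$ and $\kappa\to\kappa'$ imply $y_{\kappa'}>0$. By strong connectivity, $y\gg0$.

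Thus every nonzero vector of $\ker H$ has entries of one strict sign, and $\dim\ker H\le1$. Hence $\rank\Gamma\ge\rank H\ge K-1$. In the well-formed case both inequalities are equalities. Continuity holds because $H(\ell)$ has constant rank.
\end{proof}

\begin{lem}\label{lem:siphon}
In a well-formed free-choice network, every siphon contains the support of a semiflow.
\end{lem}

\begin{proof}
Suppose the siphon $I$ does not. By Gordan's theorem of the alternative, there is $\delta\in\R^m$ with $(\Gamma\delta)_i>0$ for all $i\in I$. Take $u=v+\epsilon\delta\gg0$ with $\epsilon>0$ small, and let $\eta=\eta(u)$. Choose $i\in I$ minimizing $\eta_{\kappa(i)}$. Every producer $j$ of $i$ has a reactant in $I$, so $\eta_{\kappa(j)}\ge\eta_{\kappa(i)}$. Therefore
\[
0=(H(u)\eta)_i=\sum_j\beta_{ij}u_j\eta_{\kappa(j)}-\eta_{\kappa(i)}\sum_j\alpha_{ij}u_j\ \ge\ \eta_{\kappa(i)}(\Gamma u)_i>0,
\]
a contradiction.
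\end{proof}

The next lemma uses Rado's theorem \cite{Rado}: one can choose linearly independent representatives from finite sets of vectors $P_1,\dots,P_K$, one from each set, if and only if any $q$ of the sets together span a space of dimension at least $q$.

\begin{lem}\label{lem:transversal}
If a free-choice network is not well-formed, then one can choose one species from each $P_\kappa$ so that the corresponding rows of $\Gamma$ are linearly independent.
\end{lem}

\begin{proof}
We check Rado's condition for a nonempty set $\mathcal K$ of clusters. If $\mathcal K$ contains all clusters, it holds because $\rank\Gamma\ge K$. Otherwise take $H=H(v)$, so that $H\one=0$. It suffices to show that the submatrix of $H$ with rows $\bigcup_{\kappa\in\mathcal K}P_\kappa$ and columns $\mathcal K$ is injective.

If it is not, extend a null vector $y$ by zero outside $\mathcal K$ and scale it so that $\max_\kappa y_\kappa=1$. If $y_\kappa=1$ and $i\in P_\kappa$, then
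\[
0=(Hy)_i=\sum_{\kappa'\ne\kappa}H_{i\kappa'}(y_{\kappa'}-1),
\]
and every term is nonpositive. Hence $y_{\kappa'}=1$ whenever $\kappa'\to\kappa$. Strong connectivity gives $y=\one$, which is impossible since $y$ vanishes outside $\mathcal K$.
\end{proof}

We now attach a scalar variable to each cluster:
\[
h_\kappa(x)=
\begin{cases}
R_j(x)&\text{if }\kappa=\{j\},\\
x_i&\text{if $\kappa$ is branching and }P_\kappa=\{i\}.
\end{cases}
\]
At $x\gg0$ the matrix $W=Dh(x)$ has the following sign pattern:
\begin{enumerate}
\item[(W)] $W_{\kappa i}>0$ if $i\in P_\kappa$; $W_{\kappa i}<0$ if $\kappa$ is a reversible reaction and $i$ is one of its products; and $W_{\kappa i}=0$ otherwise.
\end{enumerate}

\begin{lem}\label{lem:jacobian}
In a well-formed free-choice network, every admissible matrix factors as $V=L(\ell)W$, with $\ell\gg0$ and $W$ satisfying \textup{(W)}. The matrix $\Lambda=WH(\ell)$ is Metzler and irreducible, its kernel is spanned by $\eta(\ell)$, and $p^t\Lambda=0$ for some $p\gg0$. Moreover, $\Gamma V$ is Hurwitz on $\im\Gamma$.
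\end{lem}

\begin{proof}
For $\kappa=\{j\}$, take $\ell_j=1$ and let row $\kappa$ of $W$ be row $j$ of $V$. For a branching cluster with reactant $i$, let row $\kappa$ of $W$ be $e_i^t$ and take $\ell_j=V_{ji}$ for $j\in\kappa$.

Let $\kappa'\ne\kappa$ and consider $\Lambda_{\kappa\kappa'}=\sum_iW_{\kappa i}H_{i\kappa'}$. If $W_{\kappa i}>0$, then $i\in P_\kappa$ and $H_{i\kappa'}\ge0$. If $W_{\kappa i}<0$, then by (F2) no reaction of $\kappa'$ produces $i$, so $H_{i\kappa'}\le0$. Thus $\Lambda_{\kappa\kappa'}\ge0$, and the inequality is strict when $\kappa'\to\kappa$.

So $\Lambda$ is Metzler and irreducible, and $\Lambda\eta=0$ with $\eta\gg0$. By the Perron--Frobenius theorem, $0$ is a simple eigenvalue with a positive left eigenvector, and all other eigenvalues have negative real part. Finally, $(\Gamma V)H=H\Lambda$, and $H$ induces an isomorphism from $\R^K/\R\eta$ onto $\im\Gamma$. The eigenvalues of $\Gamma V$ on $\im\Gamma$ are therefore the nonzero eigenvalues of $\Lambda$.
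\end{proof}

\section{Global Convergence}\label{sec:convergence}

Fix a well-formed free-choice network, admissible kinetics and delays.

\subsection{Positivity and Uniqueness}

\begin{lem}\label{lem:positive}
Every solution in a positive class satisfies $x(t)\gg0$ for $t\ge(n+1)(\tau+1)$.
\end{lem}

\begin{proof}
The set of absent species can only shrink for $t\ge0$. If it is nonempty at time $(n+1)(\tau+1)$, then it equals a fixed nonempty set $I$ throughout some interval $[t_0,t_0+\tau+1]$. Put $t_1=t_0+\tau+\frac12$.

For $i\in I$ we have $\dot x_i(t_1)=0$, and all terms on the right of \eqref{eq:main} are nonnegative. Hence $R_j(x(t_1-\tau_{ij}))=0$ for every producer $j$ of $i$. By (K4), $j$ has a reactant in $I$. So $I$ is a siphon, and by Lemma~\ref{lem:siphon} it contains the support of a semiflow $c'$.

Each irreversible producer of a species in $I$ has rate zero on the whole interval. It follows that $Y_i(x_{t_1})=0$ for $i\in I$, and so $(c')^tY(x_{t_1})=0$. This is impossible in a positive class.
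\end{proof}

\begin{lem}\label{lem:unique}
A positive class contains at most one equilibrium.
\end{lem}

\begin{proof}
Let $x$ and $x+y$ be equilibria in the class. Both are positive by Lemma~\ref{lem:positive}. Thus $R(x+y)-R(x)=Vy$, where $V=\int_0^1DR(x+sy)\,ds$ is admissible. Factor $V=LW$ as in Lemma~\ref{lem:jacobian}. From $HWy=\Gamma Vy=0$ we get $Wy=\sigma\eta$ for some real $\sigma$.

Let $T$ be the $n\times m$ matrix $(\beta_{ij}\tau_{ij})$. The two equilibria lie in the same class and $\im\Gamma=\im H$, so for some $z\in\R^K$,
\[
y+\sigma TL\eta=Hz .
\]
Applying $W$ gives $\sigma(\eta+WTL\eta)=\Lambda z$. If column $i$ of $W$ has a negative entry, then the only producer of $i$ is reversible, and row $i$ of $T$ is zero. Hence $WT\ge0$. Multiplying by $p^t$ now gives $\sigma=0$. Then $\Lambda z=0$, so $z\in\R\eta$ and $y=Hz=0$.
\end{proof}

\subsection{A Curve of Balanced Fluxes}

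For the system without delays, a positive class is compact, convex and forward invariant. It therefore contains an equilibrium $x^*$, by the usual consequence of Brouwer's theorem. By Lemma~\ref{lem:positive}, $x^*\gg0$.

\begin{lem}\label{lem:curve}
Let $0<a<b$ with $x^*\in[a,b]^n$. There are $C^1$ functions $g_j:\R\to\R$ with $g_j'>0$, and a curve $\gamma:\R\to\R^K$ whose coordinates are increasing homeomorphisms of $\R$, such that
\begin{align}
R_j(x)&=g_j\big(h_{\kappa(j)}(x)\big) &&\text{for all $j$ and all }x\in[a,b]^n,\label{eq:g}\\
\sum_j\Gamma_{ij}\,g_j\big(\gamma_{\kappa(j)}(\mu)\big)&=0&&\text{for all $i$ and all }\mu\in\R.\label{eq:balance}
\end{align}
\end{lem}

\begin{proof}
If $j$ is alone in its cluster, let $g_j(s)=s$. Otherwise $R_j$ is a function of one concentration. In that case let $g_j$ be the $C^1$ function that agrees with it on $[a,b]$ and is affine on each side of this interval. Then \eqref{eq:g} holds, and the derivatives $g_j'$ lie between two positive constants.

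For $\xi\in\R^K$, put $G_j(\xi)=g_j(\xi_{\kappa(j)})$ and $\ell_j(\xi)=g_j'(\xi_{\kappa(j)})$. The derivative of $\Gamma G$ at $\xi$ is $H(\ell(\xi))$. By Lemma~\ref{lem:kernel}, the vector field $\xi\mapsto\eta(\ell(\xi))$ is continuous, and its entries lie between two positive constants. Peano's theorem gives a solution, defined on all of $\R$, of
\[
\gamma'(\mu)=\eta\big(\ell(\gamma(\mu))\big),\qquad\gamma(0)=h(x^*).
\]
Its coordinates are increasing homeomorphisms of $\R$. Along it $\Gamma G$ has derivative $H\eta=0$, and $\Gamma G(\gamma(0))=\Gamma R(x^*)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

\begin{proof}
The statement about the Jacobian is in Lemma~\ref{lem:jacobian}. Let $x(t)$ be a solution in a positive class, with omega-limit set $\Omega$. Every solution in $\Omega$ extends to all negative times, so it is positive at all times by Lemma~\ref{lem:positive}. Since $\Omega$ is compact, there are $0<a<b$ such that $[a,b]^n$ contains $x^*$, all values of states in $\Omega$, and $x(t)$ for all large $t$. Take $g$ and $\gamma$ from Lemma~\ref{lem:curve}. For states with values in this box, define the continuous functional
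\[
U(\varphi)=\max_{1\le\kappa\le K}\ \max_{-\tau\le s\le0}\ \gamma_\kappa^{-1}\big(h_\kappa(\varphi(s))\big).
\]

\emph{Step 1: a cooperative equation.} Consider any solution with values in the box. Fix $\mu\in\R$ and put $\zeta(t)=\gamma(\mu)-h(x(t))$. By \eqref{eq:g} and the integral form of the mean value theorem,
\[
g_j\big(\gamma_{\kappa(j)}(\mu)\big)-R_j(x(t))=\ell_j(t)\,\zeta_{\kappa(j)}(t)
\]
with $\ell_j(t)$ positive and continuous. Subtract \eqref{eq:main} from \eqref{eq:balance} and multiply by $W(t)=Dh(x(t))$. This gives
\begin{equation}\label{eq:zeta}
\dot\zeta_\kappa(t)=\sum_iW_{\kappa i}(t)\Big[\sum_j\beta_{ij}\,\ell_j(t-\tau_{ij})\,\zeta_{\kappa(j)}(t-\tau_{ij})-\sum_j\alpha_{ij}\,\ell_j(t)\,\zeta_{\kappa(j)}(t)\Big].
\end{equation}
If $W_{\kappa i}>0$, the terms with $\beta_{ij}>0$ have positive coefficients, and those with $\alpha_{ij}>0$ are multiples of $\zeta_\kappa(t)$. If $W_{\kappa i}<0$, the terms with $\alpha_{ij}>0$ have positive coefficients. In this case (F2) leaves just one term with $\beta_{ij}>0$, which is undelayed and is a multiple of $\zeta_\kappa(t)$.

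So the right side of \eqref{eq:zeta} is a multiple of $\zeta_\kappa(t)$ plus a combination, with positive coefficients, of present and past values of $\zeta$. This combination includes a value of $\zeta_{\kappa'}$ whenever $\kappa'\to\kappa$. Two properties follow.
\begin{enumerate}
\item[(i)] If $\zeta\ge0$ on $[t_0-\tau,t_0]$, then $\zeta(t)\ge0$ for all $t\ge t_0$. This is the standard positivity property of cooperative delay equations \cite{Smith}.
\item[(ii)] If in addition $\zeta_\kappa(t_0)>0$ for some $\kappa$, then $\zeta(t)\gg0$ for $t>t_0+K\tau$. Indeed, by variation of constants, a positive coordinate stays positive and makes its successors positive within time $\tau$. The cluster graph is strongly connected.
\end{enumerate}

\emph{Step 2: invariance.} The inequality $U(x_t)\le\mu$ means that $\zeta\ge0$ on $[t-\tau,t]$. By (i), $U(x_t)$ is nonincreasing for large $t$. Hence $U$ has a constant value $\mu$ on $\Omega$.

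Take a solution in $\Omega$, defined on $\R$, and form $\zeta$ with this $\mu$. Then $\zeta\ge0$ at all times. If some coordinate of $\zeta$ were ever positive, (ii) would give $U<\mu$ at a later time. So $\zeta\equiv0$. By \eqref{eq:g} and \eqref{eq:balance}, the rates are then constant and lie in $\ker\Gamma$, so $\dot x=0$.

Thus $\Omega$ consists of positive equilibria in the given class. By Lemma~\ref{lem:unique}, the class has exactly one equilibrium, and $x(t)$ converges to it.
\end{proof}

\section{Conditions for Oscillation}\label{sec:oscillation}

In this section the network is closed and all its reactions are irreversible. A matrix $V$ is then admissible exactly when $V\ge0$ and $V_{ji}>0\iff\alpha_{ij}>0$.

\subsection{Amplifying Pairs}

In the next definition, $y$ and $w$ should be read as complex amplitudes of concentrations and rates that oscillate like $e^{\ii t}$.

\begin{define}
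A pair $(y,w)\in\C^n\times\C^m$ is \emph{amplifying} if:
\begin{enumerate}
\item[(A1)] each $w_j$ is a combination, with nonnegative real coefficients, of the $y_i$ over the reactants $i$ of $j$;
\item[(A2)] $|\ii y_i+(Aw)_i|<(B|w|)_i$ for every species $i$.
\end{enumerate}
\end{define}

The following lemma shows that (A2) needs attention only on part of the network. For a set $I$ of species, let $\mathcal R(I)$ be the set of reactions with a reactant in $I$.

\begin{lem}\label{lem:extend}
Let $I$ be a nonempty set of species. Suppose $w^0\in\C^m$ has support $\mathcal R(I)$ and
\begin{equation}\label{eq:seed}
|(Aw^0)_i|<(B|w^0|)_i\qquad(i\in I).
\end{equation}
Given $\epsilon>0$ and nonzero complex numbers $\omega_i$ for $i\in I$, there is a pair $(y,w)$ that satisfies \textup{(A2)} and has the following properties.
\begin{enumerate}
\item For $i\in I$, $y_i$ is a positive multiple of $\omega_i$. For $i\notin I$, $|y_i-\ii(Aw^0)_i|<\epsilon$.
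\item For $j\in\mathcal R(I)$, $w_j=w^0_j$. For $j\notin\mathcal R(I)$, $w_j$ is a positive multiple of $y_i$ for some reactant $i$ of $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $J=I$, $w=w^0$ and $y_i=s\omega_i$ for $i\in I$. Choose $s>0$ so small that (A2) holds on $J$. We enlarge $J$ one species at a time, keeping (A2) true on $J$ and keeping the support of $w$ equal to $\mathcal R(J)$.

If $J$ is not the set of all species, Lemma~\ref{lem:strong} gives a species $i\notin J$ produced by a reaction in $\mathcal R(J)$. Then $(B|w|)_i>0$. Choose $y_i\ne0$ so close to $\ii(Aw)_i$ that (A2) holds at $i$. For each consumer $j$ of $i$ outside $\mathcal R(J)$, set $w_j=s'y_i$. If $s'>0$ is small enough, the strict inequalities on $J\cup\{i\}$ persist. Now add $i$ to $J$.

There are finitely many steps. The changes in $w$, and the distances from $y_i$ to $\ii(Aw)_i$, can be made as small as we wish. This gives the bound by $\epsilon$.
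\end{proof}

\begin{prop}\label{prop:pair}
If the network is not a well-formed free-choice network, then it has an amplifying pair.
\end{prop}

\begin{proof}
\emph{Case 1: the network is free-choice but not well-formed.} Let $I$ be the set of species chosen in Lemma~\ref{lem:transversal}. Every reaction has a reactant in $I$. The rows of $\Gamma$ indexed by $I$ are independent, so there is $\delta$ with $(\Gamma\delta)_i=1$ for $i\in I$. For small $s>0$, the vector $w^0=v+s\delta$ is positive and satisfies \eqref{eq:seed}. Lemma~\ref{lem:extend} with all $\omega_i=1$ gives an amplifying pair.

\emph{Case 2: the network is not free-choice.} Then two different reactions $j$ and $k$ consume a species $E$, and $j$ has another reactant $S$. Among the semiflows with $c'_E>0$, choose one with minimal support $Q$. Such semiflows exist because $c$ is one.

The rows of $\Gamma$ indexed by $Q\setminus\{E\}$ are independent. Otherwise we could add to $c'$ a suitable real multiple of a linear relation among them, and obtain a semiflow with smaller support that still contains $E$. Choose $\delta$ with $(\Gamma\delta)_i=1$ for $i\in Q\setminus\{E\}$, and put $u=v+s\delta\gg0$ with $s>0$ small.

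Set $\omega_i=1$ for $i\in Q$, except that $\omega_S=e^{\ii\pi/4}$ if $S\in Q$. For each $l\in\mathcal R(Q)\setminus\{j\}$, choose a reactant $\sigma(l)\in Q$, taking $\sigma(k)=E$. Define
\[
w^0_j=u_je^{\ii\pi/4},\qquad
w^0_l=u_l\,\omega_{\sigma(l)}\quad(l\in\mathcal R(Q)\setminus\{j\}),\qquad
w^0_l=0\quad(l\notin\mathcal R(Q)).
\]
Since $Q$ is a siphon, all producers and consumers of its species lie in $\mathcal R(Q)$. For $i\in Q\setminus\{E\}$ we therefore have
\[
|(Aw^0)_i|\le(Au)_i<(Bu)_i=(B|w^0|)_i .
\]
The consumers $j$ and $k$ of $E$ have different phases. So at $s=0$ the triangle inequality is strict:
\[
|(Aw^0)_E|<(Av)_E=(Bv)_E=(B|w^0|)_E .
\]
By continuity, $|(Aw^0)_E|<(B|w^0|)_E$ also for small $s>0$. Thus \eqref{eq:seed} holds on $Q$, and Lemma~\ref{lem:extend} gives a pair $(y,w)$ satisfying (A2).

Condition (A1) holds by construction for every reaction other than $j$. If $S\in Q$, then $w_j$ is a positive multiple of $y_S$. If $S\notin Q$, note that $(Aw^0)_S$ is nonzero with argument in $[0,\pi/4]$. For small $\epsilon$, the argument of $y_S$ then lies in $(\pi/4,\pi)$. Since $y_E>0$ and $\arg w_j=\pi/4$, the number $w_j$ is a positive combination of $y_E$ and $y_S$. In both cases (A1) holds for $j$.
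\end{proof}

\subsection{Realizing an Amplifying Pair}

\begin{lem}\label{lem:kinetics}
For every admissible matrix $V$ there are admissible kinetics and $\rho>0$ such that $R(x)=\rho v+V(x-\one)$ near $x=\one$. In particular, $\one$ is an equilibrium.
\end{lem}

\begin{proof}
Choose $\rho$ with $\rho v_j>\sum_iV_{ji}$ for all $j$. Let $\chi$ be a nondecreasing $C^1$ function with $\chi(0)=0$, $\chi>0$ on $(0,\infty)$ and $\chi=1$ on $[\frac12,\infty)$. Take
\[
R_j(x)=\Big(\rho v_j+\sum_iV_{ji}(x_i-1)\Big)\prod_{i:\,\alpha_{ij}>0}\chi(x_i).
\]
The first factor is positive on $\R^n_{\ge0}$, so (K1)--(K3) hold.
\end{proof}

\begin{lem}\label{lem:chain}
Let $\lambda=\nu+\ii$ with $\nu\ge0$, and let $0<|z|<e^{-4\pi\nu}$. Then $z$ is a finite product of factors $a/(a+\lambda)$ with $a>0$.
\end{lem}

\begin{proof}
For $s\ge0$ write $\log(1+\lambda s)=f(s)+\ii\theta(s)$, using the principal branch. The function $\theta$ increases continuously from $0$ toward $\arg\lambda\le\pi/2$. Also $f\ge0$, $f(s)\to\infty$ as $s\to\infty$, and $f(s)/\theta(s)\to\nu$ as $s\to0$.

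Write $z=e^{-p-\ii q}$ with $2\pi<q\le4\pi$. Then $p>q\nu$. For an integer $N>q/\arg\lambda$ and $t\ge0$, define $s(t)>0$ by
\[
\theta(t)+N\theta(s(t))=q,
\]
and put $F(t)=f(t)+Nf(s(t))$. As $N\to\infty$ we have $F(0)\to q\nu$. Fix $N$ with $F(0)<p$. The function $F$ is continuous and tends to infinity, so $F(t)=p$ for some $t>0$. Then $z=(1+\lambda t)^{-1}(1+\lambda s(t))^{-N}$, which has the required form.
\end{proof}

\begin{prop}\label{prop:osc}
Suppose there is an amplifying pair. Then each of the following occurs for some admissible kinetics.
\begin{enumerate}
\item With suitable delays, the network has a nonconstant positive periodic solution.
\item Some refinement, without delays, has a nonconstant positive periodic solution.
\item Some refinement, without delays, has a positive equilibrium with an eigenvalue of positive real part.
\end{enumerate}
\end{prop}

\begin{proof}
By (A1), $w=Vy$ with $V$ in the closure of the set of admissible matrices. Condition (A2), with $w=Vy$, is open in $(V,y)$. We may therefore assume that $V$ is admissible. Each of $y_i$, $w_j$ and $\ii y_i+(Aw)_i$ is then a nonzero linear form in $y$. After a small change in $y$, none of them vanishes.

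In each part we will solve
\begin{equation}\label{eq:char}
\lambda y_i=\sum_j\beta_{ij}z_{ij}w_j-\sum_j\alpha_{ij}w_j\qquad(1\le i\le n)
\end{equation}
by taking
\begin{equation}\label{eq:z}
z_{ij}=\frac{\lambda y_i+(Aw)_i}{(B|w|)_i}\cdot\frac{\overline{w_j}}{|w_j|}.
\end{equation}

For part 1, take $\lambda=\ii$. By (A2) and the intermediate value theorem, there are $t_i>1$ with $|\ii t_iy_i+(Aw)_i|=(B|w|)_i$. Replace $y_i$ by $t_iy_i$ and divide column $i$ of $V$ by $t_i$. This leaves $w$ unchanged and makes $|z_{ij}|=1$. Choose $\tau_{ij}\ge0$ with $e^{-\ii\tau_{ij}}=z_{ij}$, and use the kinetics of Lemma~\ref{lem:kinetics}. The rates are affine near $\one$. Hence \eqref{eq:char} shows that $x(t)=\one+\epsilon\operatorname{Re}(ye^{\ii t})$ solves \eqref{eq:main} exactly for small $\epsilon$.

For parts 2 and 3, return to the unscaled $y$ and $V$. Take $\lambda=\nu+\ii$ with $\nu\ge0$ small. Then \eqref{eq:z} gives $0<|z_{ij}|<e^{-4\pi\nu}$. For each product $i$ of each reaction $j$, use Lemma~\ref{lem:chain} to write $z_{ij}=\prod_{q=1}^Na_q/(a_q+\lambda)$. Release this product through a chain
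\[
Z_1\to Z_2\to\dots\to Z_N\to X_i
\]
with first-order rate constants $a_1,\dots,a_N$. Give the original reactions the kinetics of Lemma~\ref{lem:kinetics}.

This refinement has a positive equilibrium with $x=\one$ and with $Z_q$ at concentration $\beta_{ij}\rho v_j/a_q$. Its vector field is affine near that point. Extend $y$ by giving $Z_q$ the amplitude
\[
\frac{\beta_{ij}w_j}{a_q}\prod_{q'\le q}\frac{a_{q'}}{a_{q'}+\lambda}.
\]
The chain then delivers the amplitude $\beta_{ij}z_{ij}w_j$ to $X_i$. By \eqref{eq:char}, the extended vector is an eigenvector of the Jacobian with eigenvalue $\lambda$. The choice $\nu=0$ gives exact periodic solutions of small amplitude, and $\nu>0$ gives part 3.
\end{proof}

Part 3 depends only on the values and first derivatives of the rates at the equilibrium. It therefore also holds with Michaelis--Menten rates $k_j\prod_{i}x_i/(b_{ji}+x_i)$ on the original reactions, where the product runs over the reactants. Indeed, at $\one$ these rates can have value $\rho v_j$ and any partial derivatives in $(0,\rho v_j)$.

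\section{Proof of Theorem~\ref{thm:iff}}\label{sec:proof}

\begin{proof}
Suppose condition 1 holds. Theorem~\ref{thm:conv} gives condition 2. By Lemma~\ref{lem:refine}, that theorem applies to every refinement, which gives condition 3. It also gives condition 4, because an eigenvector of $\Gamma DR$ with nonzero eigenvalue lies in the complexification of $\im\Gamma$.

Suppose condition 1 fails. Proposition~\ref{prop:pair} gives an amplifying pair. The three parts of Proposition~\ref{prop:osc} then contradict conditions 2, 3 and 4, respectively. Its first two parts also supply the periodic solutions in the statement.
\end{proof}

\section{Checking the Criterion}\label{sec:check}

For rational stoichiometric coefficients, the hypotheses can be tested in polynomial time.
\begin{enumerate}
\item Check connectivity, and find $c$ and $v$ by linear programming.
\item Check (F1) and (F2) from the lists of reactants and products.
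\item Compute $\rank\Gamma$ and test \eqref{eq:count}.
\end{enumerate}
By Lemma~\ref{lem:kernel}, a free-choice network always has $d\le1+\sum_j(r_j-1)$. In the last step it is therefore enough to exhibit that many independent conservation laws.

The last step cannot be omitted. The network $X\to X'$, $X\to X''$, $X'+X''\to2X$ is closed and free-choice. It has one conservation law where two are required, so it can be made to oscillate.

\section{Biochemical Examples}\label{sec:examples}

\subsection{Kinetic Proofreading}

The count made for \eqref{eq:proofreading} is unchanged if we add more proofreading stages or more recovery pathways. All these networks are globally convergent. Already the smallest one is beyond the reach of structural contractivity.

\begin{prop}\label{prop:nonorm}
For the network \eqref{eq:proofreading} without delays, no norm on $\im\Gamma$ makes the dynamics non-expansive on positive classes for all admissible kinetics. Nor does any norm make $\|\Gamma R(x(t))\|$ nonincreasing for all admissible kinetics.
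\end{prop}

\begin{proof}
Take the kinetics of Lemma~\ref{lem:kinetics}. Near $\one$ in its class, both $x-\one$ and $\Gamma R(x)$ solve $\dot y=\Gamma Vy$. Both range over a neighborhood of $0$ in $\im\Gamma$, since $\Gamma V$ is invertible there by Lemma~\ref{lem:jacobian}. A norm of either kind would therefore satisfy $\|e^{t\Gamma V}\|\le1$ on $\im\Gamma$, for all admissible $V$ and $t\ge0$.

Let $V\to e_je_i^t$, where $i$ is a reactant of $j$, and then let $t\to\infty$. It follows that each map $\Pi_{j,i}(y)=y+y_i\Gamma_j$ has norm at most one, where $\Gamma_j$ is column $j$ of $\Gamma$. In the coordinates $(\spc M,\spc T,\spc C_0,\spc C_1,\spc T^*)$, starting from $\Gamma_6$, we compute
\begin{align*}
(0,1,0,0,-1)&\xrightarrow{\Pi_{1,\spc T}}(-1,0,1,0,-1)
\xrightarrow{\Pi_{3,\spc C_0}}(-1,0,0,1,-1)
\xrightarrow{\Pi_{1,\spc M}}(0,1,-1,1,-1)\\
&\xrightarrow{\Pi_{4,\spc C_1}}(1,2,-1,0,-1)
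\xrightarrow{\Pi_{3,\spc C_0}}(1,2,0,-1,-1)
\xrightarrow{\Pi_{5,\spc C_1}}(0,2,0,0,-2).
\end{align*}
The composition doubles a nonzero vector, a contradiction.
\end{proof}

The norms constructed in \cite{DAJS} do not depend on the kinetics, and the convex piecewise linear in rates Lyapunov functions of \cite{AA16} are norms of $\Gamma R(x)$. So neither method applies to this network.

\subsection{Translation with Drop-Off}

Let a transcript $\spc M$ bind a small ribosomal subunit $\spc S$ and then a large subunit $\spc B$. The ribosome passes through elongation states $\spc E_q$. It may drop off early, or finish and be recycled:
\begin{gather*}
\spc M+\spc S\rightleftharpoons\spc I,\qquad
\spc I+\spc B\rightleftharpoons\spc E_0,\qquad
\spc E_N\to\spc M+\spc U,\qquad
\spc U\to\spc S+\spc B,\\
\spc E_q\to\spc E_{q+1},\qquad
\spc E_q\to\spc M+\spc S+\spc B\qquad(0\le q<N).
\end{gather*}
Keeping the two binding steps as reversible reactions, (F1) and (F2) hold. There are two bimolecular reactions and three conserved totals. Theorem~\ref{thm:conv} gives global convergence for every $N$, with arbitrary delays in the irreversible steps.

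\subsection{Phosphorylation and the RKIP Network}

The processive phosphorylation cycle \cite{ES} is
\[
\spc S_0+\spc K\rightleftharpoons\spc C_1\to\dots\to\spc C_N\to\spc S_N+\spc K,\qquad
\spc S_N+\spc F\rightleftharpoons\spc D_1\to\dots\to\spc D_N\to\spc S_0+\spc F .
\]
It is free-choice even when each direction is listed separately. It has two bimolecular reactions and three conservation laws. Its known convergence therefore survives arbitrary delays in all steps, including unbinding.

The RKIP network studied in \cite{ADS10,DAJS} is free-choice when its four binding steps are kept reversible. It has five conservation laws. It therefore converges with arbitrary delays in its catalytic steps.

In distributive multisite phosphorylation, one enzyme is a reactant of two binding reactions. Written with irreversible reactions, these networks violate (F1), and Theorem~\ref{thm:iff} shows that they can be made to oscillate.

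\section{Discussion}

For closed networks of irreversible reactions, convergence under all monotone kinetics and all delays is decided by a condition on shared reactants and a count of conservation laws. The same test decides convergence and local stability of all refinements. A contraction norm common to all kinetics is not necessary for any of these properties.

The results have limits. Theorem~\ref{thm:iff} does not characterize convergence of one fixed network without delays, and it lets the two directions of a reversible step be delayed independently. For this reason some reversible networks of \cite{DAJS}, such as two ligands competing for one binding partner, converge without delays although they fail the test. The converse concerns general monotone kinetics and makes no claim about mass action. We have also not shown that the periodic solutions can be made attracting. Natural next problems are to obtain attracting oscillations whenever the test fails, and to find the corresponding criterion for networks with inflows and outflows.

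\end{document}
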